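# A short proof of the Iwata–Yoshida equivalence via exact cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iwata and Yoshida proved that, for every $\alpha>0$, either all or none of five problems can be solved in time $O^*(2^{\alpha w})$. These are SAT, 3-SAT, Max 2-SAT and Independent Set with tree-width $w$, and Independent Set with clique-width $w$. We give a short, self-contained proof by a single cycle of reductions. The hardest step, from 3-SAT to Independent Set, previously used binary counting gadgets and an elimination-order analysis. We replace both by padding an exact cover instance so that all its sets have the same size. This also lowers the additive loss in width in that step from $O(\log w)$ to a constant.

## 1. Introduction

As in [1], every instance comes with a tree decomposition or a clique-width expression, and its *width* $w$ is the width of that object. The tree-width of a formula refers to its primal graph. Max 2-SAT instances may repeat clauses. Independent Set (IS) is unweighted. We write $N$ for the input length, and $O^*$ hides factors polynomial in $N$.

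**Theorem A** (Iwata and Yoshida [1, Theorems 1 and 2]). *For every $\alpha>0$, if one of the following problems can be solved in time $O^*(2^{\alpha w})$, then all of them can:*

1. *SAT parameterized by tree-width;*
2. *3-SAT parameterized by tree-width;*
3. *Max 2-SAT parameterized by tree-width;*
4. *IS parameterized by tree-width;*
5. *IS parameterized by clique-width.*

We prove the following sharper statement.

**Theorem B.** *There are polynomial-time many-one reductions*

$$
\text{SAT}_{\rm tw}\xrightarrow{+3}
\text{3-SAT}_{\rm tw}\xrightarrow{+O(1)}
\text{IS}_{\rm tw}\xrightarrow{+3}
\text{IS}_{\rm cw}\xrightarrow{+1}
\text{Max 2-SAT}_{\rm tw}\xrightarrow{+O(\log N)}
\text{SAT}_{\rm tw}.
$$

*Each outputs a decomposition or expression whose width exceeds that of the input by at most the amount shown.*

Theorem A follows because the arrows form a cycle and $2^{\alpha(w+O(\log N))}=2^{\alpha w}N^{O(1)}$ for fixed $\alpha$.

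### Previous work

Lokshtanov, Marx and Saurabh [2] showed that an $O^*((2-\varepsilon)^{w})$ algorithm for IS with tree-width $w$ would give an $O^*((2-\delta)^n)$ algorithm for $n$-variable SAT. Iwata and Yoshida [1] strengthened this to Theorem A.

Lampis [3] proved many equivalences for path-width, concerning whether the base of the exponent can be improved at all. His route to IS passes through a promise constraint satisfaction problem whose assignments may change monotonically along the decomposition. His later work [4] relies on [1] for IS parameterized by tree-width and clique-width. The proof in [1] is the only earlier proof of Theorem A that I know.

The paper [1] also proves completeness results for a machine-defined class, EPNL. Those results are separate from Theorem A and are not treated here.

### What is new

The textbook reduction from 3-SAT to IS uses two vertices per variable, and so can double the width. With one vertex per variable there is a different obstacle: an edge can say "not both", but it cannot say "at least one". Iwata and Yoshida enforce the missing conditions by building binary counters inside the graph.

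We use the following fact instead.

> In a universe of $dk$ elements, any $k$ disjoint sets of size $d$ cover every element.

Once all sets have the same size, the target size of the independent set enforces every "at least one" condition simultaneously. The main new ingredient is Lemma 3, which makes the sizes equal at an additive constant cost in width.

| Step | Proof in [1] | Proof here |
|---|---|---|
| 3-SAT to IS | Two layered binary counters and a comparison gadget per tree edge; loss $O(\log w)$ | Pad sets to equal size; loss $O(1)$ |
| To clique-width | Rebuild the counter graph label by label; loss $O(\log w)$ | Subdivide the edges of an arbitrary graph; loss 3 |
| From clique-width | $w$ variables and a counter per operation; loss $O(\log N)$ | At most two variables per operation; loss 1 |
| Width bounds | Four elimination lemmas, and an elimination order for each main construction | The bags are written down explicitly |

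The other ingredients adapt known ideas.

- Lemma 1 combines textbook clause splitting with copying variables along a decomposition; compare [1, 3, 5].
- The fillers in Lemma 3 are a local form of the "garbage collection" in the classical reduction to 3-Dimensional Matching [6]. The link between packing and exact cover for sets of equal size is standard; see, for example, [7].
- Lemma 4 combines Poljak's subdivision identity [8] with the idea behind Bouvier's bound on the clique-width of incidence graphs [9].
- Lemma 5 streamlines the encoding of label classes in [1].
- Lemma 6 is the counter of [1, Section 3], without its copying of variables. It is the only counter in our proof.

Everything is proved below, and none of these papers is used as a black box.

## 2. Conventions

A *tree decomposition* of a graph is a rooted tree with a *bag* $B_t$ of vertices at each node $t$. Every edge lies in some bag, and the nodes whose bags contain a given vertex form a nonempty subtree. The width is $\max_t|B_t|-1$.

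For a formula, the bags contain variables, and the variables of each clause must lie together in some bag. This is the same as a decomposition of the primal graph, since every clique of a graph lies in a bag.

Replacing a node by a path of copies of its bag, with its children distributed along the path, preserves the width. So in polynomial time we can **normalize** a decomposition to have two properties:

- Every node has at most two children.
- Every clause (for a formula) or every vertex (for a graph) is assigned a *home*, which is a node whose bag contains it. No two of them have the same home.

A *clique-width expression* of width $w$ builds a graph whose vertices carry labels from $\{1,\dots,w\}$. It has four operations:

- create a vertex with a given label;
- take the disjoint union of two graphs;
- rename label $i$ to $j$;
- *join* labels $i\ne j$, adding all edges between label $i$ and label $j$.

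We view an expression as a rooted tree of operations. We write $\operatorname{is}(G)$ for the largest size of an independent set of $G$.

## 3. From SAT to Independent Set

**Lemma 1.** *A CNF formula of width $w$ can be transformed in polynomial time into an equisatisfiable 3-CNF formula of width at most $w+3$ in which each variable occurs in at most seven clauses.*

*Proof.* Normalize. Using fresh variables, replace each clause $\ell_1\vee\dots\vee\ell_q$ with $q>3$ by

$$(\neg y_0),\qquad (y_{i-1}\vee \ell_i\vee\neg y_i)\ \text{ for }1\le i\le q,\qquad (y_q).$$

The $y_i$ can be chosen to satisfy these clauses exactly when some $\ell_i$ is true. If the home of the clause has bag $B$, replace it by the path of bags $B\cup\{y_{i-1},y_i\}$, for $1\le i\le q$. The width is now at most $w+2$.

Normalize again. Create a copy $x_t$ for each node $t$ and each $x\in B_t$. Rewrite each clause using the copies at its home. For each tree edge $tp$ and each $x\in B_t\cap B_p$, add the two clauses expressing $x_t=x_p$. The bags containing $x$ are connected, so all copies of $x$ must agree, and satisfiability is preserved. Each copy occurs in at most $1+2\cdot3=7$ clauses.

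Give node $t$ the bag $\{x_t:x\in B_t\}$. For a tree edge $tp$ with $B_t\cap B_p=\{x^1,\dots,x^r\}$, insert the bags

$$\{x^1_p,\dots,x^j_p\}\cup\{x^j_t,\dots,x^r_t\},\qquad j=1,\dots,r,$$

in this order from $t$ to $p$. The $j$-th bag contains both variables of $x^j_t=x^j_p$, and the bags containing any one copy are connected. The inserted bags have size $r+1$, so the width grows by at most one more. ∎

An *exact cover instance* consists of a universe $U$ and an indexed family $\mathcal F$ of subsets of $U$. An *exact cover* is a subfamily covering every element exactly once. The *conflict graph* has a vertex for each member of $\mathcal F$, and two members are adjacent when they intersect. The width of the instance is that of a given tree decomposition of its conflict graph.

**Lemma 2.** *Let $\varphi$ be a 3-CNF formula of width $w$ in which each variable occurs in at most seven clauses. In polynomial time we can build an exact cover instance of width at most $w+7$, with sets of size at most seven, that has an exact cover if and only if $\varphi$ is satisfiable.*

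*Proof.* Normalize. For each clause $C$, create an element $e_C$, and an element $e_{C,x}$ for each variable $x$ of $C$. The sets are

$$S_x=\{e_{C,x}: x\text{ occurs in }C\}$$

for each variable $x$, and

$$S_{C,\sigma}=\{e_C\}\cup\{e_{C,x}:\sigma(x)=0\}$$

for each clause $C$ and each assignment $\sigma$ to its variables that satisfies it. All these sets have size at most seven.

A subfamily covers each $e_C$ exactly once if and only if it contains exactly one set $S_{C,\sigma_C}$ for each clause $C$. In that case, it covers $e_{C,x}$ exactly once if and only if

$$S_x\text{ is chosen}\iff\sigma_C(x)=1.$$

So exact covers correspond to satisfying assignments, where $x$ is true when $S_x$ is chosen.

In every bag, replace $x$ by $S_x$. Add the at most seven sets $S_{C,\sigma}$ to the bag at the home of $C$. Two intersecting sets share $e_C$ or $e_{C,x}$ for some clause $C$, so both lie in the bag at its home. This is a decomposition of the conflict graph of width at most $w+7$. ∎

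**Lemma 3 (padding).** *Fix $d\ge1$. Let $(U,\mathcal F)$ be an exact cover instance of width $w$ with sets of size at most $d$. In polynomial time we can build a graph $G$, a tree decomposition of $G$ of width $w+O_d(1)$, and an integer $k$, such that $(U,\mathcal F)$ has an exact cover if and only if $\operatorname{is}(G)\ge k$.*

*Proof.* Normalize, so that the members of $\mathcal F$ have distinct homes.

*Construction.* Give every node $t$ a *pool* $P_t$ of $3d$ new elements. Add fewer than $d$ further elements to the root's pool so that the total number of elements, including those of $U$, is a multiple of $d$. Call this total $dk$. Form two kinds of sets of size $d$:

- *Padded sets.* Extend each $S\in\mathcal F$ by a fixed choice of $d-|S|$ elements from the pool at its home.
- *Fillers.* Take every $d$-element set contained in one pool, or in the union of the pools of two adjacent nodes.

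Let $G$ be the conflict graph of all these sets.

*From an independent set to an exact cover.* Any $k$ disjoint sets of size $d$ cover all $dk$ elements. Fillers contain no element of $U$. So the padded sets among them, with their padding removed, form an exact cover of $U$.

*From an exact cover to an independent set.* Choose the padded versions of the sets in the cover. They are disjoint because their homes are distinct.

Now process the non-root nodes, children before parents. At node $t$, take all uncovered elements of $P_t$. Add at most $d-1$ uncovered elements of the parent's pool to make their number a multiple of $d$. Partition these elements into sets of size $d$, which are fillers, and choose them. The parent's pool always has enough elements: it starts with at least $3d$, and before its own turn it supplies at most $d$ for padding and at most $d-1$ to each of at most two children.

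At the end, only elements of the root's pool can be uncovered. Their number is a multiple of $d$, since the total is $dk$ and the chosen sets are disjoint and have size $d$. Partition them into fillers too. We have partitioned all $dk$ elements into $k$ sets, which form an independent set of $G$.

*Width.* In each bag $B_t$, replace the sets by their padded versions and add all fillers that meet $P_t$. Each filler appears in one bag or in two adjacent bags. Two sets sharing an element of $U$ already shared a bag. Two sets sharing an element of $P_t$ both lie in the bag at $t$, because a padded set that meets $P_t$ has home $t$. So this is a tree decomposition of $G$.

The fillers added at $t$ lie within the pools of $t$ and its at most three neighbours. These pools have at most $13d$ elements in total, so each bag grows by at most the constant $\binom{13d}{d}$. ∎

Lemma 1 gives the first arrow of Theorem B. Lemmas 1, 2 and 3, with $d=7$, give the second.

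## 4. To clique-width and back

**Lemma 4.** *IS with a tree decomposition of width $w$ reduces in polynomial time to IS with a clique-width expression of width at most $w+3$.*

*Proof.* Let $G=(V,E)$. Form $H$ by replacing each edge $uv$ with a path $u,h_{uv},h_{vu},v$. Call $h_{uv}$ a *stub of $u$*. We claim that

$$\operatorname{is}(H)=\operatorname{is}(G)+|E|.$$

An independent set of $G$ extends to one of $H$ by adding one stub per edge. Conversely, suppose an independent set of $H$ meets $V$ in a set $I$ that spans $e$ edges of $G$. It contains no stub of those edges, and at most one stub of every other edge. So its size is at most $|I|-e+|E|$. Deleting from $I$ one endpoint of each of the $e$ edges shows that $|I|-e\le\operatorname{is}(G)$. This proves the claim, and it remains to build an expression for $H$.

Let $\operatorname{top}(v)$ be the highest node whose bag contains $v$. Going down from the root, give each vertex $v$, at $\operatorname{top}(v)$, a colour $c(v)\in\{1,\dots,w+1\}$ not yet used in that bag. Then the vertices of every bag have distinct colours. Assign each edge of $G$ to one node whose bag contains it.

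The labels are the $w+1$ colours and two more, *new* and *done*. Working upwards, do the following at each node $t$, ignoring empty graphs.

1. For each edge $uv$ assigned to $t$, build the single edge $h_{uv}h_{vu}$, labelling $h_{uv}$ by $c(u)$ and $h_{vu}$ by $c(v)$. Take the disjoint union of these edges and the graphs built at the children of $t$.
2. For each $v$ with $\operatorname{top}(v)=t$ in turn, add $v$ with label *new*, join *new* to $c(v)$, and rename both labels to *done*.

A stub of $u$ is created at a node whose bag contains $u$. Every bag from there up to $\operatorname{top}(u)$ contains $u$, and hence no other vertex of colour $c(u)$. So the stub is untouched until $u$ is added. It is then joined to $u$ and relabelled *done*, after which it receives no more edges. No two vertices of $V$ are ever joined. Hence the expression builds exactly $H$. ∎

**Lemma 5.** *IS with a clique-width expression of width $w$ reduces in polynomial time to Max 2-SAT with a tree decomposition of width at most $w+1$.*

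*Proof.* Let the graph have $n$ vertices, and let $k\ge0$ be the target size.

A *class* is a pair $(t,i)$ of a node of the expression and a label. It *contains* the vertices that have label $i$ in the graph built at $t$. If $t$ has parent $p$, the *successor* of $(t,i)$ is $(p,j)$ when $p$ renames $i$ to $j$, and $(p,i)$ otherwise. If the leaf $t$ creates $v$ with label $i$, write $K_v=(t,i)$. The classes containing $v$ are exactly $K_v$ and its iterated successors.

Call a class *active* if it is some $K_v$, or if it is one of the two classes $(t,i),(t,j)$ at a node $t$ that joins $i$ and $j$. For any class $K$, let $\operatorname{next}(K)$ be the first active class strictly after $K$ in its chain of successors, if there is one.

*The formula.* The variables are the active classes. The *hard* clauses are:

- $K\to\operatorname{next}(K)$, for each active $K$ for which $\operatorname{next}(K)$ exists;
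- $\neg(t,i)\vee\neg(t,j)$, for each node $t$ that joins $i$ and $j$.

For a vertex set $I$, let $A_I$ be the set of active classes containing a vertex of $I$. Every edge comes from a join, so $I$ is independent exactly when no join has both its classes in $A_I$. Also, $A_I$ consists exactly of the variables reachable by the implications from $\{K_v:v\in I\}$.

Thus, if $I$ is independent, making exactly $A_I$ true satisfies all hard clauses and makes $K_v$ true for every $v\in I$. Conversely, suppose an assignment satisfies all hard clauses, and put $I=\{v:K_v\text{ is true}\}$. Then all of $A_I$ is true, so $I$ is independent.

Let $h$ be the number of hard clauses. Output $n+1$ copies of each, together with the $n$ unit clauses $(K_v)$, and set the target to $(n+1)h+k$. Violating a hard clause loses more than all the unit clauses can supply. So the target is attainable exactly when there is an independent set of size at least $k$.

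*Width.* Use the expression tree. Let $B_t$ consist of the at most two active classes at $t$, together with those of the classes $\operatorname{next}(t,1),\dots,\operatorname{next}(t,w)$ that exist. Then $|B_t|\le w+2$, and every clause lies in a bag.

Suppose $K=\operatorname{next}(t,i)$, and let $(p,j)$ be the successor of $(t,i)$. Then $K=(p,j)$ or $K=\operatorname{next}(p,j)$, so $K\in B_p$. Hence every bag containing $K$ is connected to the node of $K$ through bags containing $K$. This is a tree decomposition of width at most $w+1$. ∎

## 5. From Max 2-SAT to SAT

**Lemma 6.** *Max 2-SAT with $m$ clauses and width $w$ reduces in polynomial time to SAT with width at most $w+3L$, where $L=\lceil\log_2(m+1)\rceil$.*

*Proof.* Let $k$ be the target, and normalize. Keep the original variables. For each node $t$, add $L$ variables encoding an integer $s_t$ in binary. The new formula consists of the constraints

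$$s_t=b_t+\sum_{c\text{ a child of }t}s_c\quad\text{for every node }t,\qquad\qquad s_{\rm root}\ge k.$$

Here $b_t$ stands for the truth value, 0 or 1, of the clause with home $t$, and is 0 if there is no such clause.

Each constraint involves at most $3L+2$ variables. Write it in CNF with one clause for each violating assignment. This takes at most $2^{3L+2}\le32(m+1)^3$ clauses.

For each assignment to the original variables, the equations have exactly one solution: $s_t$ is the number of satisfied clauses with homes in the subtree of $t$. This number is at most $m$, so it fits in $L$ bits. The new formula is therefore satisfiable exactly when at least $k$ of the original clauses can be satisfied together.

Add the bits of $s_t$ to the bags of $t$ and its parent. Every constraint now lies in a bag, and each bag gains at most $3L$ variables. ∎

Lemmas 4, 5 and 6 give the last three arrows. This completes the proof of Theorem B, and hence of Theorem A.

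## 6. Remarks

**The constant in Lemma 3.** We allowed all fillers only to keep the proof short. To use fewer, order each pool and always take its earliest available elements. Every filler used is then an interval of one pool, or a suffix of a pool together with an interval of its parent's pool. Keeping only these fillers adds $O(d^2)$ sets to each bag.

**Bounded degree.** In the instances produced by Lemmas 1–3, every set has seven elements and every element lies in a bounded number of sets. So IS on graphs of some fixed maximum degree, parameterized by tree-width, can be added to the list in Theorem A.

**Path-width.** Normalization and Lemmas 1, 2, 3 and 6 take path decompositions, rooted at an end, to path decompositions. IS on $n$ vertices also reduces to Max 2-SAT with the same primal graph: take a clause $(x_v)$ for each vertex and $n+1$ copies of $(\neg x_u\vee\neg x_v)$ for each edge. So the same proof shows that problems 1–4 are equivalent, for every $\alpha$, when parameterized by path-width.

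## References

1. Y. Iwata and Y. Yoshida. On the equivalence among problems of bounded width. ESA 2015. arXiv:1509.01014.
2. D. Lokshtanov, D. Marx and S. Saurabh. Known algorithms on graphs of bounded treewidth are probably optimal. SODA 2011. arXiv:1007.5450.
3. M. Lampis. The primal pathwidth SETH. SODA 2025. arXiv:2403.07239.
4. M. Lampis. k-SUM hardness implies treewidth-SETH. arXiv:2510.08185.
5. I. Markov and Y. Shi. Constant-degree graph expansions that preserve the treewidth. arXiv:0707.3622.
6. M. R. Garey and D. S. Johnson. *Computers and Intractability.* Freeman, 1979, Section 3.1.2.
7. B. C. Esmer, J. Focke, D. Marx and P. Rzążewski. Fundamental problems on bounded-treewidth graphs: the real source of hardness. arXiv:2402.07331.
8. S. Poljak. A note on stable sets and colorings of graphs. *Commentationes Mathematicae Universitatis Carolinae* 15 (1974), 307–309.
9. T. Bouvier. *Graphes et décompositions.* PhD thesis, Université de Bordeaux, 2014.
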